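# The Burnside process on integer partitions mixes in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Move from a permutation of $n$ points to a uniformly random permutation that commutes with it, and record the cycle type. This Markov chain samples uniform integer partitions. We show that its spectral gap is asymptotic to $1/n$ and that its total variation mixing time is asymptotic to $n\log(1/\varepsilon)$ for $\varepsilon<1/e$. We find the whole limit profile, which has no cutoff. In chi-square distance the chain does have a cutoff, at the much later time $(\pi/\sqrt6)\,n^{3/2}$.

## 1. Introduction

Let $\mathcal P_n$ be the set of partitions of $n$, and let $\mu$ be the uniform measure on it. Given $\sigma\in S_n$ of cycle type $\lambda$, choose $\tau$ uniformly from the centralizer of $\sigma$. Let $K(\lambda,\cdot)$ be the law of the cycle type of $\tau$. The kernel $K$ is symmetric.

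This is the *commuting chain* on partitions. Two of its steps make one step of Jerrum's Burnside process [10] for the conjugation action of $S_n$, lumped to orbits. Put
$$d_\lambda(t)=\|K^t(\lambda,\cdot)-\mu\|_{\rm TV},\qquad d(t)=\max_\lambda d_\lambda(t),\qquad \chi^2(t)=\max_\lambda\Big\|\frac{K^t(\lambda,\cdot)}{\mu}-1\Big\|^2_{L^2(\mu)} .$$
Non-integer times are rounded down.

### Previous work

Burnside processes can mix exponentially slowly (Goldberg and Jerrum [8]). Rates are known for several special actions:

- words under permutation of coordinates [4, 7];
- set partitions [14];
- Sylow double cosets [9];
- conjugation in groups whose noncentral elements have abelian centralizers [15].

For integer partitions the problem has been open. Diaconis and Howes [3] implemented the chain and left its mixing time unresolved. Diaconis and Tung [5] studied the law of one step as preparation for a mixing analysis. Diaconis, Lin and Ram [4, §2.4] list the chain among the examples with no proven rate.

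The formulas in [5] give $K((n),(n))=1-1/n$ for prime $n$, so order $n$ steps can be necessary. The general upper bound of Chen (see [7, §1.1]) gives only $d(t)\le(1-1/n!)^t$. I know of no earlier polynomial upper bound on the mixing time or the relaxation time.

### Results

For $s>0$ define
$$F(s)=1-\inf\Big\{\prod_{j=1}^k\big(1-e^{-s/x_j}\big):\ k\ge1,\ x_j>0,\ \sum_j x_j\le1\Big\}.$$

**Theorem 1.** As $n\to\infty$, the following hold.

**(a)** For every $s>0$, $d(sn)\to F(s)$. Moreover $0<F(s)<1$, and $F(s)=e^{-s}$ for $s\ge1$. Hence there is no total variation cutoff, and $t_{\rm mix}(\varepsilon)\sim n\log(1/\varepsilon)$ for fixed $\varepsilon<1/e$.

**(b)** The spectral gap and the absolute spectral gap of $K$ are both $(1+o(1))/n$.

**(c)** Let $t_*=(\pi/\sqrt6)\,n^{3/2}$. For fixed $\varepsilon\in(0,1)$, $\chi^2((1-\varepsilon)t_*)\to\infty$ and $\chi^2((1+\varepsilon)t_*)\to0$.

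Let $P(\lambda)$ be the largest prime dividing a part of $\lambda$, with $P(1^n)=1$.

**Theorem 2.**

**(a)** Fix $\varepsilon\in(0,1)$ and a sequence $\lambda^{(n)}\in\mathcal P_n$. The $\varepsilon$-mixing time from $\lambda^{(n)}$ is $o(n)$ if and only if $P(\lambda^{(n)})=o(n)$.

**(b)** From the identity, $d_{1^n}(41n/\sqrt{\log n})\to0$. On the other hand, $d_{1^n}(ne^{-\alpha_n\sqrt{\log n}})\to1$ whenever $\alpha_n\to\infty$.

The lower bounds elaborate the observation about prime cycles above. The main new content is the matching upper bounds.

The very fast convergence seen in the experiments of [3] concerns a different, "reflected" chain, which also applies a fixed bijection of $\mathcal P_n$ at each step. By Theorem 1(b), that chain mixes within $(1+o(1))t_*$ steps. We do not claim that this is sharp.

### Method

Our Lemma 3 resembles a result of Diaconis, Lin and Ram [4, Proposition 3.3]. Uniform permutations are consistent under deletion, and so their Burnside process, restricted to a subsystem, is again a Burnside process.

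Our subsystems are the orbits of $\langle\sigma,\tau\rangle$. Here restriction does not diagonalize the chain, but it lets us compare $K$ with moves on a single orbit (§2). We prove an entropy inequality for these moves (§3). We control large parts through their prime factors (§§4–5), and combine the two estimates in §6. As in [4], the chi-square lower bound compares a holding probability with a tiny stationary mass.

The comparison in §2 is in the spirit of Ullrich [17]. Section 3 borrows the recursive scheme of Lu and Yau [12], and uses random thinning as in the field dynamics of [2].

### Conventions

Throughout, $n$ is large, $p$ denotes a prime, and $c,C$ are positive absolute constants. All $o(1)$ terms are uniform in the functions and states involved. We write $\mathrm{negl}$ for a quantity that is $O(n^{-a})$ for every $a$.

Partitions are multisets. We write $a_i$ for the multiplicity of $i$ in $\lambda$, $+$ for union, and $i^m$ for $m$ parts equal to $i$. There are at most $\sqrt{2n/r}$ distinct part sizes divisible by $r$.

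Let $s_a(N)=\sum_{b\mid N}b^{-a}$. We use the following standard facts.

- $s_1(N)\le1+\log N$, and $\sum_{N\le x}s_1(N)\le\zeta(2)x$ with asymptotic equality.
- For fixed $a>0$, $\sum_{N\le x}s_a(N)^2\le x\sum_{b,b'}(bb')^{-a}/\mathrm{lcm}(b,b')=O(x)$.
- An integer $N\le n$ has $n^{o(1)}$ divisors, and Euler's function satisfies $\varphi(N)\ge Nn^{-o(1)}$.
- With $c_0=2\sqrt{\zeta(2)}$, we have $e^{c_0\sqrt n}/(Cn)\le|\mathcal P_n|\le e^{c_0\sqrt n}$.

We also use the prime number theorem and Mertens' estimate $\sum_{p\le x}1/p=\log\log x+\text{const}+O(1/\log x)$.

For $h\ge0$, put $\operatorname{Ent}(h)=\mu(h\log h)-\mu(h)\log\mu(h)$. We use tensorization: under a product measure, variance and entropy are at most the sum of the expected one-coordinate variances and entropies. We also use Rothaus' inequality [16],
$$\operatorname{Ent}(f^2)\le\operatorname{Ent}((f-\mu f)^2)+2\operatorname{Var}f.$$

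Fix the parameters
$$\gamma=0.01,\qquad z=n^{0.4},\qquad y=n^{0.51},\qquad Y=n^{2/3}.$$
Unless stated otherwise, $f\ge0$ is a function on $\mathcal P_n$ with $\|f\|^2=\mu(f^2)\le1$. We write $\langle H\rangle=\mu(f^2H)$.

## 2. Restriction to an orbit

Call an orbit of a commuting pair $(\sigma,\tau)$ a *torus* (compare [1]). On a torus, $\sigma$ has $m$ cycles of a common length $i$. The permutation $\tau$ permutes these cyclically, and $\tau^m=\sigma^u$ for a unique $u\in\mathbb Z/i$.

The *type* $L=(i,m,u)$ determines the torus up to relabelling. Its size is $N_L=im$. On it, $\tau$ has
$$g=\gcd(u,i)\ \text{ cycles, each of length }\ j=mi/g. \tag{1}$$

The centralizer of $\sigma$ is $\prod_i(\mathbb Z/i)\wr S_{a_i}$. So one step of $K$ has the following description (see [3, 5]). Independently for each $i$, take the cycle lengths $m$ of a uniform element of $S_{a_i}$. Give each cycle an independent uniform $u\in\mathbb Z/i$, and apply (1).

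Let $\omega$ be the resulting multiset of types, and write $\mathbb E_\lambda$ for expectation over this step.

**Lemma 3 (consistency).** For every type $L=(i,m,u)$, every function $H$, and every function $\phi\ge0$ on types,
$$\mathbb E_\lambda\sum_{T\text{ of type }L}H(\omega-T)=\frac{\mathbf 1\{a_i\ge m\}}{N_L}\,\mathbb E_{\lambda-i^m}H(\omega), \tag{2}$$
$$\mathbb E_\lambda\prod_{T}(1+\phi(T))\le\exp\sum_L\frac{\phi(L)}{N_L}. \tag{3}$$

*Proof.* By Cauchy's formula for cycle types, each $\omega$ compatible with $\lambda$ has probability $\prod_LN_L^{-\omega_L}/\omega_L!$. This gives (2). Iterating (2) gives $\mathbb E_\lambda\prod_L\binom{\omega_L}{k_L}\le\prod_LN_L^{-k_L}/k_L!$. Expanding the product in (3) finishes the proof. ∎

Let $\mathbb E$ refer to a uniform commuting pair $(\sigma,\tau)$. The cycle type of $\sigma$ then has law $\mu$, and $\tau$ is uniform in the centralizer of $\sigma$. Regard $f$ as a class function, and put
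$$\mathcal E(f)=\|f\|^2-\|Kf\|^2.$$

Any two of $\sigma,\tau,\sigma\tau$ form a uniform commuting pair. Expanding $\mathbb E(H(\sigma)+H(\tau)+H(\sigma\tau))^2\ge0$ for real class functions $H$ shows that $K\ge-\frac12I$. Hence $I-K\le2(I-K^2)$, that is,
$$\mathbb E(f(\sigma)-f(\tau))^2\le4\mathcal E(f). \tag{4}$$

We also need an inequality in the style of Miclo [13]:
$$\operatorname{Ent}(K(f^2))\le\operatorname{Ent}(f^2)-\mathcal E(f). \tag{5}$$
To prove it, let $\nu$ be a probability measure and normalize so that $\nu(f^2)=1$. Since $\log f\ge1-1/f$, we get $\operatorname{Ent}_\nu(f^2)\ge2(1-\nu f)\ge\operatorname{Var}_\nu f$. Apply this with $\nu=K(\lambda,\cdot)$ and average over $\lambda$.

For partitions $\kappa,\kappa'$ of the same size, define
$$U(\kappa)=\frac1{|\mathcal P_n|}\sum_{\rho\vdash n-|\kappa|}f(\rho+\kappa)^2,\qquad D(\kappa,\kappa')=\frac1{|\mathcal P_n|}\sum_{\rho\vdash n-|\kappa|}\big(f(\rho+\kappa)-f(\rho+\kappa')\big)^2 .$$
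Thus $U(\kappa)=\langle\mathbf 1\{\lambda\supseteq\kappa\}\rangle$. The following properties are immediate.

- $\sqrt D$ satisfies the triangle inequality, and $\sqrt{U(\kappa)}\le\sqrt{U(\kappa')}+\sqrt{D(\kappa,\kappa')}$.
- Adding the same parts to all arguments can only decrease $U$ and $D$.
- $D(\kappa,\kappa')\le U(\kappa)+U(\kappa')$.

The *move* $(d,g)$ exchanges one part $dg$ with $g$ parts equal to $d$. Abbreviate
$$U(N)=U((N)),\qquad D(d,g)=D((dg),d^g),\qquad D_N=\max_{dg=N}D(d,g).$$

**Lemma 4 (comparison).**
$$\sum_{dg\le n}d\,D(d,g)\le n^{1+o(1)}\mathcal E(f),\qquad \sum_{N\le n}\frac{D_N}{N}\le n^{o(1)}\mathcal E(f)+\mathrm{negl}.$$

*Proof.* For a torus $T$, let $\sigma^T$ equal $\tau$ on $T$ and $\sigma$ elsewhere. Let $\tau^T$ equal $\sigma\tau$ on $T$ and $\tau$ elsewhere.

The maps $(\sigma,\tau,T)\mapsto(\sigma,\tau^T,T)$ and $(\sigma,\tau,T)\mapsto(\sigma^T,\tau^T,T)$ are bijections of the set of commuting pairs with a marked torus. Each acts on the type of $T$ by a size-preserving permutation of types.

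Let $w\ge0$ be a function on types. Using (2), and then inserting $f(\tau^T)$, we get
$$\sum_L\frac{w(L)}{N_L}D(i^m,j^g)=\mathbb E\sum_Tw(T)\big(f(\sigma)-f(\sigma^T)\big)^2\le2\,\mathbb E\big[(f(\sigma)-f(\tau))^2Z\big].$$
Here $Z=\sum_T(w_1+w_2)(T)$, where $w_1,w_2$ are rearrangements of $w$ within each size.

First take $w(L)=N_L$, so that $Z=2n$. Exactly $\varphi(d)$ types $(dg,1,u)$ have $\gcd(u,dg)=g$. By (4), $\sum\varphi(d)D(d,g)\le16n\mathcal E(f)$. This proves the first bound.

Next let $w$ be the indicator of one type of each size $N$, chosen to realize $D_N$. By (3), $\mathbb E[e^Z\mid\sigma]\le n^C$. By symmetry the same holds given $\tau$. So the event $Z>\log^2n$ has negligible probability given either $\sigma$ or $\tau$.

On that event, use $Z\le2n$ and $(f(\sigma)-f(\tau))^2\le f(\sigma)^2+f(\tau)^2$. Off it, use (4). ∎

## 3. An entropy inequality for local moves

Define
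$$S(f)=\sum_{im\le n}\frac1mD(i^m,1^{im}),\qquad B(\lambda)=\sum_{i,m:\ m\le a_i,\ im>y}i .$$
By (2), $B(\lambda)$ is the expected total size of the tori larger than $y$. Since $|\mathcal P_{n-N}|/|\mathcal P_n|\le Cne^{-c_0N/(2\sqrt n)}$, we have
$$\mu(\text{some part exceeds }y)\le\mu(B)=\mathrm{negl}. \tag{6}$$

This section proves the following.

**Proposition 5.** $\operatorname{Ent}(f^2)\le n^{0.26+o(1)}S(f)+Cn^{-1/2}\langle B\rangle+\mathrm{negl}$.

### 3.1 Rectangles

Forget the coordinate $u$, and call $R=(i,m)$ a *rectangle* of mass $im$. For a multiset $\eta$ of rectangles, write $\#\eta$ for its number of elements and $X(\eta)$ for the union of the partitions $i^m$. Put
$$w_\theta(\eta)=\prod_{R=(i,m)}\frac{(\theta/m)^{\eta_R}}{\eta_R!}.$$
Let $Z_\theta(M)$ be the total weight of the multisets of mass $M$, and let $\nu_{\theta,M}$ be the corresponding probability measure. Then
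$$\sum_MZ_\theta(M)e^{-tM}=e^{\theta\Psi(t)},\qquad\Psi(t)=\sum_Ns_1(N)e^{-tN}=\sum_m\frac1{m(e^{tm}-1)}.$$

By Cauchy's formula, $\sum_{X(\eta)=\rho}w_1(\eta)=1$ for each partition $\rho$. The rectangles of a uniform commuting pair have law $\nu_{1,n}$.

Colour the elements of a sample from $\nu_{\theta,M}$ independently and uniformly with $r$ colours. The colour masses $(M_a)$ have law $\prod_aZ_{\theta/r}(M_a)/Z_\theta(M)$. Given these masses, the colour classes are independent, with laws $\nu_{\theta/r,M_a}$.

**Lemma 6.** Let $1/n\le\theta\le1$ and $0\le M\le n$.

**(a)** $c_0\sqrt{\theta M}-C\log n\le\log Z_\theta(M)\le c_0\sqrt{\theta M}$.

**(b)** Fix $r\ge2$ and suppose $\theta M\ge(\log n)^{1/4}$. Put $s^2=2M^{3/2}(\zeta(2)\theta)^{-1/2}$. The law of the colour masses is within $o(1)$, in total variation, of the law on $\{x\in\mathbb Z^r:\sum x_a=M\}$ proportional to
$$\exp\Big(-\frac r{2s^2}\sum_a(x_a-M/r)^2\Big).$$
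Here $s\to\infty$ and $s=o(M)$.

*Proof.* The upper bound in (a) follows from $Z_\theta(M)\le e^{tM+\theta\Psi(t)}$ and $\Psi(t)\le\zeta(2)/t$. If $\theta M<(\log n)^{1/4}$, the lower bound follows from $Z_\theta(M)\ge\theta$. So assume $\theta M\ge(\log n)^{1/4}$.

Let $\Sigma$ be compound Poisson, with jumps $N$ of intensity $\theta s_1(N)e^{-tN}$. Thus $\mathbb P(\Sigma=x)=Z_\theta(x)e^{-tx-\theta\Psi(t)}$. Choose $t$ so that $\Sigma$ has mean $M$.

Then $t\to0$. By partial summation, the $k$th cumulant is asymptotic to $k!\,\zeta(2)\theta t^{-k-1}$ for $k\le3$. Hence $t\sim\sqrt{\zeta(2)\theta/M}\ge1/n$ and $\operatorname{Var}\Sigma\sim s^2$. With $\Lambda=\theta/t$, we have $s\asymp\sqrt\Lambda/t$ and $\Lambda\ge c(\log n)^{1/8}$.

We claim that, uniformly in integers $x\ge1$,
$$s\sqrt{2\pi}\ \mathbb P(\Sigma=x)=e^{-(x-M)^2/(2s^2)}+o(1). \tag{7}$$
The characteristic function of $\Sigma$ is $e^{q(\xi)-q(0)}$, where $q(\xi)=\theta\sum_Ns_1(N)e^{-tN+\mathrm iN\xi}$. Using $s_1\ge1$ and summing a geometric series gives
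$$q(0)-\operatorname{Re}q(\xi)\ge\theta\sum_Ne^{-tN}(1-\cos N\xi)\ge c\Lambda\min(1,\xi^2/t^2)\qquad(|\xi|\le\pi).$$
The third cumulant is $O(s^3\Lambda^{-1/2})$. So, by dominated convergence, the range $|\xi|\le t$ of the Fourier inversion integral gives the right side of (7).

For $t<|\xi|\le\pi$, write
$$e^{q(\xi)-q(0)}=e^{-q(0)}(1+q(\xi))+O\big(e^{-c\Lambda}|q(\xi)|^2\big).$$
By Parseval, $\int|q|^2\le C\Lambda^2t\log^2n$. The first term, integrated against $e^{-\mathrm ix\xi}$ over the whole circle, gives $2\pi e^{-q(0)}\theta s_1(x)e^{-tx}=O(e^{-c\Lambda}\Lambda t\log n)$. Over $|\xi|\le t$ it gives $O(e^{-c\Lambda}\Lambda t)$. So the range $t<|\xi|\le\pi$ contributes $o(1/s)$, which proves (7).

Summing over $m\le1/t$ shows that $\Psi(t)\ge\zeta(2)/t-C\log n$. Together with (7) at $x=M$, this proves the lower bound in (a).

For (b), the colour masses are distributed as $r$ independent copies of $\Sigma$ with parameters $(\theta/r,t)$, conditioned to have sum $M$. Apply (7) to each copy and to their sum. On any window of width $O(s)$ about the centre, the probabilities are asymptotic to the stated Gaussian ones. Such windows carry arbitrarily nearly all of the Gaussian mass. ∎

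### 3.2 A Poincaré inequality

Sample from $\nu_{1,n}$ and put $H=f\circ X$. Select each rectangle independently with probability $\theta$. Let $\eta$ be the selected multiset, $M$ its mass, and $\xi$ the remaining multiset. Given $\xi$, the law of $\eta$ is $\nu_{\theta,M}$. Define
$$v(\theta)=\mathbb E\operatorname{Var}(H\mid\xi).$$

**Lemma 7.** For $0<\theta\le1$, $v(\theta)\le n^{o(1)}\theta S(f)$. In particular, $\operatorname{Var}f\le n^{o(1)}S(f)$.

*Proof.* We split according to the size of $\theta M$.

*The event $\theta M\le\sqrt{\log n}$.* Bound $\operatorname{Var}(H\mid\xi)$ by the conditional mean square of $H-f(X(\xi)+1^M)$. Replace the rectangles of $\eta$ by parts equal to $1$, one rectangle at a time, in a fixed order. The increments $x_l$ of $f$ satisfy $(\sum_lx_l)^2\le\sum_l2^lx_l^2$.

At step $l$, write $\eta=\eta'+R+\eta''$, where $\eta'$ has already been replaced and $R=(i,m)$ is being replaced. Then $l=\#\eta'+1$. The probability of $(\xi,\eta)$ is
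$$\frac{w_{1-\theta}(\xi)w_\theta(\eta)}{|\mathcal P_n|}\le\frac\theta m\,w_\theta(\eta')\,\frac{w_{1-\theta}(\xi)w_\theta(\eta'')}{|\mathcal P_n|}.$$
For each partition $\rho$, the products $w_{1-\theta}(\xi)w_\theta(\eta'')$ with $X(\xi+\eta'')=\rho$ sum to $1$. So a fixed pair $(\eta',R)$ contributes at most
$$2^{\#\eta'+1}w_\theta(\eta')\,\frac\theta m\,D(i^m,1^{im}).$$
All rectangles of $\eta'$ have mass at most $\sqrt{\log n}/\theta$. Hence
$$\sum_{\eta'}2^{\#\eta'}w_\theta(\eta')\le\exp\Big(2\theta\sum_{N\le\sqrt{\log n}/\theta}s_1(N)\Big)\le e^{4\sqrt{\log n}}.$$
This event therefore contributes at most $2e^{4\sqrt{\log n}}\theta S(f)$ to $v(\theta)$.

*The event $\theta M>\sqrt{\log n}$.* Fix $r\ge2$ and condition on $\xi$. Place the rectangles of $\eta$ independently and uniformly in the cells of an $r\times r$ array. Let $\mathbf a$ and $\mathbf b$ be the vectors of row masses and column masses. Their joint law is symmetric, so the conditional law of $\mathbf b$ given $\mathbf a$ is a reversible kernel $\mathcal T$.

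Whatever $\mathbf a$ is, $\mathbf b$ is *balanced* with probability $1-o(1)$, meaning that all its entries are $(1+o(1))M/r$. Indeed, Lemma 6(b) applies to each row of mass at least $r(\log n)^{1/4}/\theta$, and the other rows have mass $o(M)$.

Now suppose $\mathbf a$ is balanced. By Lemma 6(b), the $r$ rows of cell masses are close in total variation to independent discrete Gaussians. Their variance parameters are asymptotic to one value that does not depend on $\mathbf a$. Their centres sum to $(M/r,\dots,M/r)$.

A discrete Gaussian of fixed dimension and diverging variance changes by $o(1)$ under a bounded shift of its centre, or a change of its variance by a factor $1+o(1)$. So $\mathcal T(\mathbf a,\cdot)$ is within $o(1)$ of one law that does not depend on the balanced vector $\mathbf a$.

It follows that all the laws $\mathcal T^2(\mathbf a,\cdot)$ are within $o(1)$ of each other. Hence all nontrivial eigenvalues of $\mathcal T$ are $o(1)$.

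Still conditionally on $\xi$, centre $H$ and put $\phi(\mathbf a)=\mathbb E[H\mid\mathbf a]$. By symmetry, $\phi(\mathbf b)=\mathbb E[H\mid\mathbf b]$. Therefore
$$2\|\phi\|^2=\mathbb E\big[H(\phi(\mathbf a)+\phi(\mathbf b))\big]\le\sqrt{2+o(1)}\,\|H\|\,\|\phi\|.$$
This gives $\operatorname{Var}(H\mid\xi)\le3\,\mathbb E[\operatorname{Var}(H\mid\xi,\mathbf a)\mid\xi]$.

Given $\mathbf a$, the rows are independent. Unconditionally, each row is a selection with probability $\theta/r$. By tensorization, this event contributes at most $3r\,v(\theta/r)$.

*Conclusion.* We have shown
$$\frac{v(\theta)}\theta\le2e^{4\sqrt{\log n}}S(f)+3\,\frac{v(\theta/r)}{\theta/r},$$
and the last term is absent when $\theta\le1/n$. Iterating gives $v(\theta)\le n^{\log3/\log r+o(1)}\theta S(f)$. Since $r$ is arbitrary, the lemma follows. ∎

### 3.3 Proof of Proposition 5

We first note an elementary inequality. For a probability mass function $\nu$, a function $H\ge0$, and $\ell\ge1$,
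$$\operatorname{Ent}_\nu(H^2)\le18\ell\operatorname{Var}_\nu H+\nu\big(H^2(\log(1/\nu)-\ell)_+\big). \tag{8}$$
To see this, normalize so that $\nu(H^2)=1$, which forces $H^2\le1/\nu$. Considering $x\le2$ and $x\ge2$ separately shows that
$$x^2\min(\log x^2,\ell)-x^2+1\le9\ell(x-1)^2.$$
Finally, $\nu((H-1)^2)=2(1-\nu H)\le2\operatorname{Var}_\nu H$. This proves (8).

Colour a sample from $\nu_{1,n}$ with $k=\lceil n^{1/4}\rceil$ colours. Let the classes be $\eta_a$, with masses $M_a=u_an/k$, and let $\nu_a=\nu_{1/k,M_a}$. Put
$$\Theta=\frac{\sqrt n}k\sum_a(\sqrt{u_a}-1)^2=\frac{2\sqrt n}k\sum_a(1-\sqrt{u_a}).$$
By Lemma 6(a), the mass vector has probability at least $\exp(-c_0\Theta/2-Ck\log n)$.

Let $H=f\circ X$. We use the chain rule, the general bound $\operatorname{Ent}_\nu(h)\le\nu(h\log(1/\nu))$ for the law of the mass vector, and tensorization. They give
$$\operatorname{Ent}(f^2)\le C\,\mathbb E[H^2(\Theta+k\log n)]+\sum_a\mathbb E\operatorname{Ent}_{\nu_a}(H^2). \tag{9}$$

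Since $w_{1/k}(\eta)\ge n^{-3\#\eta}$, Lemma 6(a) also gives
$$\log\frac1{\nu_a(\eta_a)}\le3\,\#\eta_a\log n+c_0\frac{\sqrt n}k\big(2+(\sqrt{u_a}-1)^2\big).$$
The generating function for the number of cycles of a uniform permutation gives
$$\mathbb E_\lambda2^{\#\eta_a}=\prod_i\prod_{l\le a_i}\Big(1+\frac1{kl}\Big)\le e^{Cn^{1/4}\log n}.$$
So, given any $\lambda$, all classes satisfy $\#\eta_a\le n^{1/4}\log^2n$ outside an event of negligible probability. On that exceptional event, $\log(1/\nu_a(\eta_a))\le n^2$.

Apply (8) with $\ell=n^{1/4}\log^4n$. The last sum in (9) is then at most
$$18\ell k\,v(1/k)+c_0\mathbb E[H^2\Theta]+\mathrm{negl}\cdot\|f\|^2.$$

It remains to average $\Theta$ over the colouring, with the rectangles fixed. Write $u_a-1=x_a+x_a'$. Here $x_a$ is the centred contribution of the rectangles of mass at most $y$, and $x_a'$ is that of the others, whose total mass we call $b$.

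Then $x_a^2$ has mean at most $ky/n$, and $|x_a'|$ has mean at most $2b/n$. Also
$$(\sqrt{u_a}-1)^2\le\min\big((u_a-1)^2,|u_a-1|\big)\le4x_a^2+2|x_a'|.$$
So $\Theta$ has mean at most $4(ky+b)/\sqrt n$. With Lemma 7, we obtain
$$\operatorname{Ent}(f^2)\le n^{1/4+o(1)}S(f)+Cn^{0.26}\|f\|^2+Cn^{-1/2}\mu(f^2B).$$

Apply this to $|f-\mu f|$. This does not increase $S$, and it replaces $\|f\|^2$ by $\operatorname{Var}f$. Since $(f-\mu f)^2\le f^2+1$, the last term increases by a negligible amount, by (6). Rothaus' inequality and Lemma 7 complete the proof. ∎

## 4. Large parts and large primes

We now bound $\langle B\rangle$ in terms of $\mathcal E(f)$ and the mass carried by large primes. In this section and the next, write
$$\mathrm{Err}=n^{o(1)}\big(n^{1.4}\mathcal E(f)+n^{-18}\big),$$
where the $o(1)$ may change from line to line.

For $z<p\le n$, let
$$M_p(\lambda)=\sum_iv_p(i)\,ia_i,$$
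where $v_p$ is the $p$-adic valuation. An integer at most $n$ has at most two prime factors above $z$, counted with multiplicity. Hence $\sum_{p>z}M_p\le2n$.

With $w=n^{0.65}$, define a smoothed version of $(x-Y)_+$ by
$$\Phi(x)=\begin{cases}we^{(x-Y)/w},&x\le Y,\\ w+x-Y,&x\ge Y.\end{cases}$$
This function is increasing, convex and $1$-Lipschitz. It also satisfies:

- $\Phi(0)=\mathrm{negl}$;
- $\Phi(x+b)\le e^{b/w}\Phi(x)$ for $b\ge0$;
- $\Phi(x)\ge x/2$ for $x\ge2Y$.

Put
$$\Gamma(\lambda)=\sum_{z<p\le n}p^{-\gamma}\Phi(M_p),\qquad B^*(\lambda)=\sum_{i,m:\ m\le a_i,\ im>y}i\sum_{g\mid i,\ g>n^{0.39}}g^{-\gamma}.$$

**Proposition 8.** $\langle B^*\rangle+n^{-\gamma}\langle B\rangle\le C\langle\Gamma\rangle+\mathrm{Err}$.

*Proof.* Call a move $(d,g)$ *cheap* if $g\le z$, or if $d=1$ and $g\le4Y$. Since $nz=n^{1.4}\ge Y^2$, Lemma 4 gives
$$\sum_{(d,g)\text{ cheap}}dg\,D(d,g)\le\mathrm{Err}. \tag{10}$$

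Let $k(N)$ be the largest divisor of $N$ with no prime factor above $z$. Call $N\in(y,n]$ *hard* if $N>4Y$ and $k(N)\le n^{0.36}$. Call it *soft* otherwise.

**Step 1: soft sizes.** We show that
$$\sum_{N\text{ soft}}N\,U(N)\le\mathrm{Err}. \tag{11}$$
The idea is that cheap moves turn a soft part into a random pattern that no partition is likely to contain.

For each soft $N$, fix a factorization $N=rg_1\cdots g_5$ as follows.

- If $N\le4Y$, take $g_1=N$ and all other factors equal to $1$.
- Otherwise, write $k(N)=g_1\cdots g_5$ with all $g_b\le z$ and $g_1$ largest. This is possible because, in a shortest factorization into factors at most $z$, any two factors have product above $z$, and $z^3>n$.

Put $k=g_1\cdots g_5$. In both cases $kN\ge n^{1.02}$ and $g_1\ge n^{0.07}$.

Let $\ell=2000$. For $a\le\ell$, choose independent uniform integers
$$m_{a,1}\in\big(g_1/(2\ell),\,g_1/\ell\big],\qquad m_{a,b}\in(g_b/2,\,g_b]\quad(2\le b\le5).$$
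Transform the pattern $(N)$ in two stages.

1. Split it into $g_1$ equal parts. Merge disjoint groups of $m_{1,1},\dots,m_{\ell,1}$ of these, and discard the rest.
2. For each $a$, and for $b=2,\dots,5$ in turn, split the $a$th part into $g_b$ equal parts. Merge $m_{a,b}$ of them, and discard the rest.

This uses a bounded number of moves, all cheap. The result is $\kappa=(N_1,\dots,N_\ell)$, where the $N_a=r\prod_bm_{a,b}$ are independent and identically distributed. Discarding parts can only increase $U$. So, with $\mathbf E$ denoting the average over the $m_{a,b}$,
$$U(N)\le C\,\mathbf E\,U(\kappa)+C\,\mathbf E\sum_{\text{moves used}}D(d,g). \tag{12}$$

By the divisor bound, $N_1$ takes any given value with probability at most $n^{o(1)}/k$. So for any fixed $\lambda$, the probability that $N_1$ is a part of $\lambda$ is at most
$$n^{o(1)}\frac{\sqrt{2n/r}}k=n^{o(1)}\sqrt{\frac{2n}{kN}}\le n^{-0.01+o(1)}.$$
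By independence, $\mathbf E\,U(\kappa)\le n^{-20+o(1)}$.

Now multiply (12) by $N$ and sum over soft $N$. The first terms total at most $n^{-18+o(1)}$. It remains to bound the coefficient of a given $D(d,g)$.

At any given position in the sequence of moves, the merged part has the form
$$dg=r\,m_1\cdots m_b\,g_{b+1}\cdots g_5,\qquad 0\le b\le5.$$
There are $n^{o(1)}$ such factorizations of $dg$. Each allows $O(m_1\cdots m_b)$ choices of $(g_1,\dots,g_b)$. Each such choice determines $N=O(dg)$, and produces $m_1,\dots,m_b$ with probability $O(1/(m_1\cdots m_b))$.

So the coefficient is at most $n^{o(1)}dg$. Now (10) gives (11).

**Step 2: hard sizes.** Put $\psi(N)=\sum_{p\mid N,\,p>z}p^{-\gamma}$. We show that
$$\sum_{N\text{ hard}}\psi(N)s_\gamma(N)^2N\,U(N)\le C\langle\Gamma\rangle+\mathrm{Err}. \tag{13}$$

Write $N=rk$ with $k=k(N)\le z$. Then $r$ has one or two prime factors, so $s_\gamma(N)\le4s_\gamma(k)$. For each integer $k'\in(k/2,k]$,
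$$U(rk)\le3\big(U(rk')+D(r,k)+D(r,k')\big).$$
Average over $k'$ and substitute into the left side of (13). The $D$ terms total at most $\mathrm{Err}$, by (10).

The number $N'=rk'$ exceeds $2Y$ and determines both $r$ and $k'$. The coefficient of $U(N')$ is at most
$$C\psi(N')\,r\sum_{k'\le k<2k'}s_\gamma(k)^2\le C\psi(N')N'.$$
Finally, for each $\lambda$,
$$\sum_{N'>2Y:\ a_{N'}\ge1}\psi(N')N'\le\sum_{p>z}p^{-\gamma}M_p\mathbf 1\{M_p>2Y\}\le2\Gamma(\lambda).$$
This proves (13).

**Step 3: conclusion.** We have $U(i^m)\le2U(im)+2D(i,m)$. So by Lemma 4, for any weights $0\le c_N\le n^{o(1)}$,
$$\sum_{im>y}c_{im}\,i\,U(i^m)\le2\sum_{N>y}c_Ns_1(N)N\,U(N)+\mathrm{Err}.$$
Take $c_N=n^{-\gamma}+\sum_{g\mid N,\,g>n^{0.39}}g^{-\gamma}$. The left side is then at least $\langle B^*\rangle+n^{-\gamma}\langle B\rangle$.

If $N$ is hard, every divisor above $n^{0.39}$ has a prime factor above $z$, and $\psi(N)\ge n^{-\gamma}$. So $c_N\le2\psi(N)s_\gamma(N)$. Since $s_1\le s_\gamma$, the proposition follows from (11) and (13). ∎

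## 5. A Lyapunov functional

A prime $p$ dividing a cycle length survives for about $p$ steps. It can be created only from a multiplicity of at least $p$. Accordingly, define
$$V(\lambda)=\sum_{z<p\le n}p^{1-\gamma}\Phi(M_p),\qquad A(\lambda)=\sum_{i:\ a_i>z,\ ia_i>n^{0.52}}i\,a_i^{2-\gamma}.$$

**Lemma 9.** For an absolute constant $C_1$, pointwise on $\mathcal P_n$,
$$KV\le V-\frac\Gamma4+\frac{C_1}{\log n}A+\mathrm{negl},\qquad KA\le CB^*+\mathrm{negl}.$$

*Proof.* **The bound on $KV$.** Fix $p>z$. By (1), one step changes $M=M_p$ to $M-\Delta+b$, where
$$\Delta=\sum_TN_Tv_p(g_T),\qquad b=\sum_TN_Tv_p(m_T).$$
Split $b=b_0+b_1$. Here $b_0$ comes from the lengths $i$ with $ia_i\le n^{0.52}$, and $b_1$ from the others.

Condition on all the cycle lengths $m_T$, which determine $b_0$ and $b_1$. We have $0\le\Delta\le M$. If $p\mid i$, then $p\mid g$ with probability $1/p$. Since $v_p(i)\le2$, the conditional mean of $\Delta$ is at least $M/(2p)$. By convexity and the Lipschitz bound, the conditional mean of $\Phi(M-\Delta+b)$ is at most
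$$\Big(1-\frac1{2p}\Big)\Phi(M+b_0)+\frac{\Phi(b_0)}{2p}+b_1\le e^{b_0/w}\Big[\Big(1-\frac1{2p}\Big)\Phi(M)+\Phi(0)\Big]+b_1.$$

Now drop the conditioning. Different lengths $i$ contribute independently to $b$. The contribution of $i$ is at most $2ia_i$, and by (2) its mean is
$$i\sum_{m\le a_i}v_p(m)\le\frac{2ia_i}p\mathbf 1\{a_i\ge p\}. \tag{14}$$
Only lengths $i\le n^{0.52}/p$ contribute to $b_0$. So $\mathbb E_\lambda b_0\le2n^{1.04}/p^2$. Using $e^x\le1+2x$ on $[0,1]$ and $wz=n^{1.05}$, we get
$$\mathbb E_\lambda e^{b_0/w}\le\exp(4n^{-0.01}/p).$$

So the new value of $\Phi(M_p)$ has mean at most $(1-\frac1{4p})\Phi(M)+\mathbb E_\lambda b_1+\mathrm{negl}$. Multiply by $p^{1-\gamma}$ and sum over $p$. By (14) and the estimate $\sum_{p\le a}p^{-\gamma}\le Ca^{1-\gamma}/\log a$, the $b_1$ terms total at most $C_1A/\log n$.

**The bound on $KA$.** Consider a torus $T$ on which $\tau$ has $g$ cycles of length $j$. Let $S_T$ be the total number of $j$-cycles of $\tau$ on those other tori that carry at most $g$ such cycles each.

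For each $j$, consider a torus with the largest $g$. This shows that the new value of $A$ is at most
$$\sum_Tj\,(g+S_T)^{2-\gamma}\,\mathbf 1\{g+S_T>z,\ j(g+S_T)>n^{0.52}\}.$$
We take the expectation using (2). This evaluates $S_T$ under the law of one step from a smaller partition.

By the symmetry between $\sigma$ and $\tau$, exactly $j$ types carry $g'$ cycles of $\tau$ of length $j$. Each has size $jg'$. So by (3), under that law $e^{S_T/g}$ has mean at most
$$\exp\sum_{g'\le g}\frac{e^{g'/g}-1}{g'}\le e^2.$$
In particular, $(g+S_T)^{2-\gamma}$ has mean at most $Cg^{2-\gamma}$.

If $g\le n^{0.39}$ or $jg\le y$, the indicator forces $S_T/g\ge n^{0.01}-1$. These types therefore contribute a negligible amount.

Any other type with $m\le a_i$ contributes at most $Cjg^{2-\gamma}/(jg)=Cg^{1-\gamma}$. For given $i,m$ and $g\mid i$, there are $\varphi(i/g)\le i/g$ such types. Summing gives $CB^*$. ∎

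Set $\delta=2C_1/\log n$ and $\beta=n^{1.42}$, and put
$$W=V+\delta A,\qquad J=\Gamma+\delta A.$$
For $h=f^2$, define
$$G(h)=\langle W\rangle+\beta\operatorname{Ent}(h),\qquad\mathcal D(h)=\tfrac18\langle J\rangle+\tfrac12\beta\,\mathcal E(f).$$
Note that $A\le n^{1.99}$. If $h_0$ is the density of a point mass at $\lambda$, then $\beta\operatorname{Ent}(h_0)\le c_0n^{1.92}$. Hence
$$G(h_0)\le C\Big(nP(\lambda)^{0.99}+\frac{n^{1.99}}{\log n}\Big). \tag{15}$$

**Proposition 10.** Let $h\ge0$ with $\mu(h)\le1$.

**(a)** $G(Kh)\le G(h)-\mathcal D(h)+n^{-10}$.

**(b)** If $Q\ge n^{0.99}$ and $h$ is supported on $\{P\le Q\}$, then $G(h)\le16Q\,\mathcal D(h)+n^{-10}$.

*Proof.* (a) By Lemma 9 and Proposition 8,
$$\langle KW\rangle\le\langle W\rangle-\tfrac14\langle\Gamma\rangle-\tfrac\delta2\langle A\rangle+C\delta\langle\Gamma\rangle+\mathrm{Err}\le\langle W\rangle-\tfrac18\langle J\rangle+\mathrm{Err},$$
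because $\delta\to0$. By symmetry of $K$, the left side equals $\mu(W\,Kh)$. Add $\beta$ times (5), and use $n^{1.4+o(1)}\le\beta/2$.

(b) Split the sum $S(f)$ at $im=n^{0.72}$. Below this threshold, use $D(i^m,1^{im})\le4D_{im}$ and Lemma 4. Above it, use $D(i^m,1^{im})\le U(i^m)+U(1^{im})$ together with
$$\sum_{im>n^{0.72}}\frac{U(i^m)}m\le n^{-0.72}\langle B\rangle,\qquad\sum_{N>n^{0.72}}U(1^N)\le\big\langle a_1\mathbf 1\{a_1>n^{0.72}\}\big\rangle\le n^{-0.71}\langle A\rangle.$$
This gives
$$S(f)\le n^{o(1)}\big(n^{0.72}\mathcal E(f)+n^{-0.72}\langle B\rangle+n^{-0.71}\langle A\rangle\big)+\mathrm{negl}.$$
Insert this into Proposition 5, and bound $\langle B\rangle$ by Proposition 8. The result is
$$\operatorname{Ent}(h)\le n^{0.98+o(1)}\mathcal E(f)+n^{-0.45+o(1)}\langle J\rangle+n^{-15}.$$
Hence $\beta\operatorname{Ent}(h)\le Q\beta\mathcal E(f)+Q\langle J\rangle+n^{-13}$. On the support of $h$ we also have $W\le QJ+\mathrm{negl}$. Adding the two bounds proves (b). ∎

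## 6. Proofs of the theorems

### 6.1 Mixing in the absence of large primes

**Proposition 11.** Suppose $\max(P(\lambda),n^{0.99})\le Q\le n$ and $t\ge40Q+n^{0.99}\log^2n$. Then
$$d_\lambda(t)\le\frac C{Q^{1.99}}\Big(nP(\lambda)^{0.99}+\frac{n^{1.99}}{\log n}\Big)+o(1).$$

*Proof.* Since $d_\lambda$ is nonincreasing, we may take the least admissible $t$. Put $Q_l=\max(Q-l/40,\,n^{0.99})$, and kill the chain at time $l$ if $P>Q_l$. The surviving densities satisfy $h_{l+1}=\mathbf 1\{P\le Q_{l+1}\}\,Kh_l$. Let $e_{l+1}$ be the mass killed at that step.

Every killed state has $W\ge Q_{l+1}^{1.99}/2$. To control the effect of killing on entropy, recall that
$$\operatorname{Ent}(h)=\inf_{a>0}\mu\big(h\log(h/a)-h+a\big).$$
The integrand is nonnegative, and it equals $a$ where $h=0$. Taking $a=\mu(Kh_l)\le1$ shows that killing increases entropy by at most $\mu(P>Q_{l+1})$. This is negligible by (6).

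Proposition 10 now gives
$$G(h_{l+1})+\tfrac12Q_{l+1}^{1.99}e_{l+1}\le\Big(1-\frac1{16Q_l}\Big)G(h_l)+O(n^{-10}). \tag{16}$$
Also $(Q_{l+1}/Q_l)^{1.99}\ge1-1/(20Q_l)$. Divide (16) by $Q_{l+1}^{1.99}$ and sum over $l$. The sum telescopes, giving
$$1-\mu(h_t)=\sum_le_l\le2G(h_0)/Q^{1.99}+o(1).$$

For the last $n^{0.99}\log^2n$ steps we have $Q_l=n^{0.99}$. So (16) gives $G(h_t)=o(1)$, and hence $\operatorname{Ent}(h_t)=o(1)$. By Pinsker's inequality, $\mu(|h_t-\mu(h_t)|)=o(1)$.

The true density at time $t$ is at least $h_t$. Therefore
$$d_\lambda(t)\le\mu((1-h_t)_+)\le1-\mu(h_t)+o(1).$$
Apply (15). ∎

### 6.2 Large primes are rarely created

Fix $\varepsilon>0$, and call a prime *large* if it exceeds $\varepsilon n$. Say that a step has a *birth* if, for one of its tori, $m$ is divisible by a large prime.

**Lemma 12.** From any starting state, the probability of a birth in the first $n^2$ steps is $O_\varepsilon(1/\log n)$.

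*Proof.* By (2), the probability of a birth in a step from $\lambda$ is at most
$$\sum_{i:\ a_i>\varepsilon n}\ \sum_{\varepsilon n<p\le n}\ \sum_{m\le n:\ p\mid m}\frac1m=O_\varepsilon\Big(\frac{A(\lambda)}{n^{1.99}\log n}\Big).$$
Let $h_t$ be the density at time $t$ of the chain without killing. By Proposition 10(a) and (15), $\sum_{t\le n^2}\mathcal D(h_t)\le Cn^{1.99}$.

Lemma 9 and Proposition 8 give $\mu(h_{t+1}A)\le C\mathcal D(h_t)+n^{-10}$. So $\sum_{t\le n^2}\mu(h_tA)\le Cn^{1.99}$. A union bound finishes the proof. ∎

### 6.3 Proof of Theorem 1(a)

**Properties of $F$.** Taking $k=1$ gives $F(s)\ge e^{-s}$. Since $-\log(1-e^{-s/x})\le x/s$, the function $-\log(1-F(s))$ is finite, so $F<1$. This function is a supremum of convex functions, so $F$ is continuous.

If $s\ge1$ and $x\le1$, then $e^{-s/x}\le xe^{-s}$. Hence $1-\prod_j(1-e^{-s/x_j})\le\sum_je^{-s/x_j}\le e^{-s}$. So $F(s)=e^{-s}$ for $s\ge1$.

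**Lower bound.** Given $x_1,\dots,x_k$, choose distinct primes $p_j\le x_jn$ with $p_j\sim x_jn$. Start from the partition with parts $p_1,\dots,p_k$, padded with ones. Follow one point of each $p_j$-cycle until its cycle length first fails to be divisible by $p_j$.

The points still being followed lie in different tori, because $p_jp_{j'}>n$. By (1), each can be lost only if $p_j\mid u$ for its torus. These events are independent and have probabilities $1/p_j$.

So at time $sn$, some part exceeds $y$ with probability at least $1-\prod_j(1-e^{-s/x_j})-o(1)$. By (6), $\liminf d(sn)\ge F(s)$.

**Upper bound.** Fix a small $\varepsilon>0$, and let $(\lambda_t)$ be the chain from an arbitrary state. For each large prime $p$, put $\ell_p(t)=M_p(\lambda_t)/p$. No part has two large prime factors, so $\sum_pp\,\ell_p(0)\le n$.

Apart from births, a torus with $p\mid i$ contributes $N_T/p$ to $\ell_p(t+1)$ with probability $1-1/p$, and contributes nothing otherwise. These choices are independent over tori.

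For $x\in[0,1]$ and integers $a\ge1$, Jensen's inequality gives
$$\tfrac1p+(1-\tfrac1p)x^a\ge\big(\tfrac1p+(1-\tfrac1p)x\big)^a.$$
So for any numbers $x_p\in[0,1]$,
$$\mathbb E\Big[\prod_px_p^{\ell_p(t+1)}\,\Big|\,\lambda_t\Big]\ge\prod_p\Big(\frac1p+\Big(1-\frac1p\Big)x_p\Big)^{\ell_p(t)}-\mathbb P(\text{birth}\mid\lambda_t).$$
Iterate this backwards from a time $T\le n^2$, starting with all $x_p=0$. By Lemma 12,
$$\mathbb P\big(P(\lambda_T)\le\varepsilon n\big)\ge\prod_p\big(1-e^{-T/p}\big)^{\ell_p(0)}-o(1)\ge1-F(T/n)-o(1).$$

Take $Q=\varepsilon^{1/4}n$ and $T=\lfloor sn\rfloor-\lceil41Q\rceil$. On the event $P(\lambda_T)\le\varepsilon n$, apply Proposition 11 from $\lambda_T$. This gives
$$\limsup d(sn)\le F(s-41\varepsilon^{1/4})+C\varepsilon^{0.49}.$$
Let $\varepsilon\to0$. ∎

### 6.4 Proof of Theorem 1(b) and (c)

Let $\rho_*$ be the largest modulus of a nontrivial eigenvalue of $K$. We use two standard inequalities [11, Chapter 12]:
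$$\rho_*^t\le2d(t),\qquad\chi^2(t)\le|\mathcal P_n|\,\rho_*^{2t}.$$
By (a), $\rho_*^{\lfloor sn\rfloor}\le2e^{-s}+o(1)$ for every $s\ge1$. Letting $s\to\infty$ gives $1-\rho_*\ge(1-o(1))/n$. Since $t_*=c_0n^{3/2}/2$, it follows that $\chi^2((1+\varepsilon)t_*)\to0$.

For the other direction, let $p\sim n$ be the largest prime at most $n$. Let $\mathcal A$ be the set of partitions with a part equal to $p$. Then $K(\lambda,\mathcal A)\ge1-1/p$ for $\lambda\in\mathcal A$, and
$$\mu(\mathcal A)=\frac{|\mathcal P_{n-p}|}{|\mathcal P_n|}=e^{-(c_0+o(1))\sqrt n}.$$
The test function $\mathbf 1_{\mathcal A}$ shows that the spectral gap is at most $(1+o(1))/n$. This completes (b).

By Cauchy–Schwarz, $1+\chi^2(t)\ge(1-1/p)^{2t}/\mu(\mathcal A)$. This diverges at $t=(1-\varepsilon)t_*$, which completes (c). ∎

### 6.5 Proof of Theorem 2

Following one point, as in §6.3, and using (6) gives
$$d_\lambda(t)\ge\mathbb P_\lambda(\text{some part of }\lambda_t\text{ exceeds }y)-o(1)\ge1-\frac t{P(\lambda)}-o(1)\qquad\text{if }P(\lambda)>y. \tag{17}$$
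This proves the "only if" part of (a). The "if" part is Proposition 11, with $Q/n\to0$ slowly enough.

The upper bound in (b) is Proposition 11 with $Q=n/\sqrt{\log n}$.

For the lower bound in (b), we may assume $\alpha_n\le(\log n)^{1/4}$, by monotonicity. Put $Q=ne^{-\frac12\alpha_n\sqrt{\log n}}$. After one step from the identity, the permutation is uniform. We claim that $P(\lambda_1)>Q$ with probability $1-o(1)$. This goes back to Erdős and Turán [6], and we include the short proof.

Let $Z$ count the cycles whose length is at most $n/2$ and has a prime factor above $Q$. By (2), $\mathbb E[Z(Z-1)]=(\mathbb EZ)^2$, so $\operatorname{Var}Z=\mathbb EZ$. By Mertens' estimate,
$$\mathbb EZ\ge\sum_{Q<p\le\sqrt{Qn}}\frac1p\log\frac n{2p}\ge c\,\alpha_n^2\to\infty.$$
Chebyshev's inequality proves the claim.

Since $t=ne^{-\alpha_n\sqrt{\log n}}=o(Q)$, the survival estimate in (17) shows that some part exceeds $y$ at time $t+1$ with probability $1-o(1)$. By (6), $d_{1^n}(t)\ge d_{1^n}(t+1)\to1$. ∎
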